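\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Parity of lengths and characterizations of class groups]{Parity of factorization lengths and\\ characterizations of class groups of Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}
\keywords{Krull monoids, class groups, sets of lengths, Characterization Problem, zero-sum sequences}

\begin{abstract}
The finite class group of a Krull monoid with prime divisors in all classes is conjectured to be determined by the system of sets of lengths, apart from four small groups. We study this conjecture for $2$-groups of even rank whose rank and smallest invariant factor are at least $256$. For every such group, sets of lengths determine the rank, the set of invariant factors, and their multiplicities up to an explicit threshold. This proves the conjecture for several families with arbitrarily many independent parameters, with no relation required between rank and exponent.
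\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{s1}

Consider a Krull monoid $H$ with finite class group $G$ and with a prime divisor in each class, such as the multiplicative monoid of a ring of algebraic integers. For $a\in H$, let $\mathsf L(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms. The system $\{\mathsf L(a)\mid a\in H\}$ is determined by $G$ and is denoted by $\mathcal L(G)$. The Characterization Problem asks for the converse. The expected answer is the following, where $\mathsf D(G)$ is the Davenport constant (\cite[Conjecture 6.7]{Ge16}).

\medskip
\noindent{\bf Conjecture A.} {\it If $G$ and $G'$ are finite abelian groups with $\mathsf D(G)\ge4$ and $\mathcal L(G)=\mathcal L(G')$, then $G\cong G'$.}
\medskip

The conjecture is classical for cyclic groups and elementary $2$-groups (\cite[Section 7.3]{GHK}). Geroldinger and Schmid \cite{GS} proved it in rank two, using the classification of minimal zero-sum sequences of maximal length. The homocyclic groups $C_n^r$ were treated by means of minimal distances and elasticities in \cite{GZ,Zh1,Zh2}, and Zhong \cite{Zh3} has recently completed this case. Each of these families is described by at most two integers.

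An arbitrary group has many more parameters. Moreover, the classification used in rank two is not available in higher rank, where even $C_4^3$ was handled only recently (\cite{GLY}). In this paper we recover arbitrarily many invariant factors from $\mathcal L(G)$ without such a classification. Let $\mathsf k_m(G)$ denote the number of invariant factors of $G$ that are equal to $m$.

\begin{theorem}\label{1.1}
Let $G$ be a finite abelian $2$-group of even rank $r$ with smallest invariant factor $q$, and suppose that $K=\lfloor\min\{q,r\}/256\rfloor\ge1$. Let $G'$ be any finite abelian group with $\mathcal L(G')=\mathcal L(G)$. Then $G'$ is a $2$-group of rank $r$, and
\[
\min\{\mathsf k_m(G),K\}=\min\{\mathsf k_m(G'),K\}\quad\text{for every } m\ge2.
\]
In particular, $G$ and $G'$ have the same exponent and the same set of invariant factors.
\end{theorem}

\begin{theorem}\label{1.2}
Let $G$, $q$, and $K$ be as in Theorem \ref{1.1}. Then Conjecture {\rm A} holds for $G$ in each of the following cases.
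\begin{enumerate}
\item There are at most two integers $m$ with $\mathsf k_m(G)\ge K$. This includes the case that $G$ has only two distinct invariant factors.
\item The invariant factors of $G$ are pairwise distinct.
\item We have $m\,\mathsf k_m(G)\le\mathsf D(G)/40$ for all $m$, and $\mathsf k_m(G)\le m/4-2$ for all $m>q$.
\end{enumerate}
\end{theorem}

In the first case, two multiplicities and the number of distinct invariant factors are unrestricted. The third case allows arbitrarily many large multiplicities. An example is $\bigoplus_{j=8}^tC_{2^j}^{k_j}$ with $t\ge90$ and $k_j=\min\{2^{j-3},2^{t+1-j}\}$. We have not optimized the constants. Conjecture A itself remains open, even for $2$-groups, and our proofs need the evenness of the rank.

As in \cite{BGGP,GS}, we work with sets of lengths containing $2$ and $\mathsf D(G)$. They have the form $\mathsf L(U(-U))$ for a minimal zero-sum sequence $U$ of maximal length. The new point is to separate the lengths by parity. For our groups $\mathsf D(G)$ is odd, and $U$ can be chosen so that the odd lengths reflect only a selected set of cyclic summands, while all other summands contribute only even lengths. We then show that having so few odd lengths nearly determines $U$, and that the selected summands can be read off.

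Section \ref{s2} contains the background and the construction of these sets of lengths. The inverse results are proved in Section \ref{s3}, and the two theorems in Section \ref{s4}.

\section{Background on Krull monoids and products of two atoms}\label{s2}

We follow the terminology of \cite{GHK}. Intervals $[a,b]$ consist of integers, and $\|x\|=\sum|x_i|$ for an integer vector $x$.

\medskip
\noindent{\bf Zero-sum sequences.} Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$. We list the invariant factors in \emph{decreasing} order, so that $1<n_r\mid\dots\mid n_1$, and we put $n_i=1$ for $i>r$. A sequence $S$ over $G$ is an element of the free abelian monoid with basis $G$, and $|S|$ and $\sigma(S)$ denote its length and its sum. The sequences with sum zero form a Krull monoid. Its atoms are the minimal zero-sum sequences, and its system of sets of lengths is $\mathcal L(G)$ (\cite[Theorem 3.4.10]{GHK}).

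The maximal length $\mathsf D(G)$ of an atom is at least $\mathsf D^*(G)=1+\sum(n_i-1)$, with equality if $|G|$ is a prime power (\cite{Ol}). If $S$ is zero-sum free of length $\mathsf D(G)-1$, then every element of $G$ is the sum of a possibly empty subsequence of $S$. A subgroup of $G$ with $j$ generators embeds in $C_{n_1}\oplus\dots\oplus C_{n_j}$.

Let $\rho^*(G,d)$ be the largest elasticity of a non-half-factorial subset of $G$ whose minimal distance is divisible by $d$. We need only the following facts about it.

\begin{lemma}\label{2.1}
Let $n=n_1$, $q=n_r$, and $d=\max\{n-2,r-1\}\ge2$. Then $\mathsf D(G)$, $d$, and $\rho^*(G,d)$ are determined by $\mathcal L(G)$.
\begin{enumerate}
\item If $r\le n-2$, then $\rho^*(G,d)=1+d/2$.
\item If $r\ge n$, or if $r=n-1$ and $G$ is not homocyclic, then $\rho^*(G,d)=1+sd/q$ for an integer $s\ge q-1$. If $n$ is a prime power, then $s=q-1$.
\end{enumerate}
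\end{lemma}

\begin{proof}
See \cite[Proposition 3.5, Lemmas 3.6 and 3.7, Proposition 3.8]{Zh2} and \cite[Lemmas 2.4 and 2.6--2.8]{Zh3}.
\end{proof}

The first two parts of the next lemma are standard majorization inequalities. The third is closely related to the bound of Klopsch and Lev \cite{KL} for the positive diameter.

\begin{lemma}\label{2.2}
Let $c_1\ge\dots\ge c_s>0$ and $N_1,\dots,N_s>0$.
\begin{enumerate}
\item If $c_1\cdots c_j\le N_1\cdots N_j$ for all $j$, then $\sum c_i\le\sum N_i$, with equality only if $c_i=N_i$ for all $i$.
\item If $c_1+\dots+c_j\le N_1+\dots+N_j$ for all $j$, with equality for $j=s$, then $\prod c_i\ge\prod N_i$.
\item Let $S=g_1^{b_1}\cdots g_s^{b_s}$ with distinct $g_i\in G$ and $b_1\ge\dots\ge b_s$. If distinct subsequences of $S$ have distinct sums, then
\[
(b_1+1)\cdots(b_j+1)\le|\langle g_1,\dots,g_j\rangle|\le n_1\cdots n_j\quad\text{for all } j.
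\]
Hence $|S|\le\mathsf D^*(G)-1$, with equality only if $b_i=n_i-1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c_i\log(N_i/c_i)\le N_i-c_i$, with equality only if $c_i=N_i$. Partial summation shows that $\sum c_i\log(N_i/c_i)\ge0$ in 1., and that $\sum(N_i-c_i)/c_i\le0$ in 2. Both assertions follow. For 3., count the subsequences of $g_1^{b_1}\cdots g_j^{b_j}$ and apply 1.
\end{proof}

\noindent{\bf Products of two atoms.} If $\mathsf D(G)\ge3$ and $\{2,\mathsf D(G)\}\subset\mathsf L(B)$, then $|B|\le2\mathsf D(G)$ and $0\nmid B$. Thus $B$ is a product of atoms of length two, and $B=U(-U)$ for an atom $U$ of length $\mathsf D(G)$.

Let $U$ be any atom with $|U|\ge3$. The \emph{defect} of a factorization $U(-U)=W_1\cdots W_l$ is
\[
|U|-l=\tfrac12\sum_{j=1}^l(|W_j|-2).
\]
Let $E=E(U)$ be the set of positive defects, and let $E_0$ and $E_1$ be the sets of its even and its odd elements. These sets depend only on $\mathsf L(U(-U))$.

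A \emph{relation} is a nonempty zero-sum subsequence of $U(-U)$ without zero-sum subsequences of length two. It is \emph{even} or \emph{odd} according to its length. For distinct subsequences $X,Y$ of $U$ with the same sum, we obtain a relation $[X,Y]=X'(-Y')$, where $X'$ and $Y'$ arise by cancelling $\gcd(X,Y)$. For three such subsequences,
\[
[X,Y]\,[Y,Z]\,[Z,X]=R(-R),\quad\text{where } R=\lcm(X,Y,Z)\gcd(X,Y,Z)^{-1}.
\]
Factor the three relations into $\nu$ atoms in total, and the rest of $U(-U)$ into atoms of length two. We call the resulting factorization a \emph{triangle}. Its defect is $|R|-\nu$.

We say that $E_0$ is \emph{thin} if neither $e+e'=e''$ nor $e+e'+e''=2e'''$ has a solution in $E_0$.

\begin{lemma}\label{2.3}
Let $U$ be an atom with $|U|\ge3$.
\begin{enumerate}
\item If a relation $W$ is a product of $\nu$ atoms, then $|W|-2\nu\in E$. The shortest relation has length $\min E+2$.
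\item If a factorization contains an odd atom, then its defect is at least $|W|-2\ge\min E_1$ for one of its odd atoms $W$.
\item Let $E_0$ be thin. An even relation not divisible by an odd atom is an atom. A triangle formed by three even atoms has odd defect at most $\frac32\max E_0$.
\item If $S\mid U$ and no even relation divides $S(-S)$, then Lemma \ref{2.2}.3 applies to the image of $S$ under $G\to G\oplus C_2$, $g\mapsto(g,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every relation $W$, the sequence $U(-U)$ is the product of $W(-W)$ and atoms of length two. A factorization of positive defect has at least two atoms of length at least three, and every factorization has an even number of odd atoms. This gives 1. and 2.

If a product $WW'$ of two even atoms divides a relation, then $|W|-2$, $|W'|-2$, and their sum lie in $E_0$. Twice the defect of a triangle of even atoms is a sum of three elements of $E_0$. This gives 3. Finally, two subsequences of $S$ with the same sum and the same parity of length yield an even relation, which proves 4.
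\end{proof}

\begin{lemma}\label{2.4}
Suppose that $r$ and all $n_1,\dots,n_r$ are even.
\begin{enumerate}
\item There is an atom $U$ of length $\mathsf D^*(G)$ with $E_0=\emptyset$, $\min E=r-1$, and $n_r\in\mathsf L(U(-U))$. If $n_r=2<n_1$, there is also one with $E_0=\emptyset$ and $4\in\mathsf L(U(-U))$.
\item Let $n_r\ge4$, and let $I,\{p\},A,B$ be disjoint subsets of $[1,r]$, where $c=|I|\ge2$ is even. Let $\beta\colon A\to B$ satisfy $\sum_{\beta(i)=j}n_i\le n_j/2$ for all $j\in B$. Then there is an atom of length $\mathsf D^*(G)$ with
\[
E_0=\Big\{c+\sum_{i\in I'}(n_i-2)\ \Big|\ I'\subset I\Big\}\quad\text{and}\quad\min E_1\ge\sum_{i\in A}(n_i-1).
\]
If $A=\emptyset$, then $\min E_1=r-c-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(e_i)$ be a basis with $e_i$ of order $n_i$. Put $g_i=e_i-e_{\beta(i)}$ for $i\in A$, and $g_i=e_i$ otherwise. Every element of $G$ is uniquely of the form $\sum y_ig_i$ with $y_i\in[0,n_i-1]$.

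Let $A\cup B\subset F\subset[1,r]$ and $h_F=\sum_{i\in F}(1-n_i)g_i$. The vectors $z\in\Z^F$ with $h_F=\sum z_ig_i$ and $|z_i|<n_i$ are given by
\[
z_j\in\{1+\gamma_j,\ 1+\gamma_j-n_j\},\quad\text{where }\gamma_j=\sum_{i\in A,\ \beta(i)=j,\ z_i=1}n_i.
\]
All their entries are odd. Since $|z_j|\ge\gamma_j-1$, we have $\|z\|\ge\sum_{i\in A}(n_i-1)$.

1. Take $F=[1,r]$ and $U=h_F\prod g_i^{n_i-1}$. Every relation contains $h_F$ or $-h_F$, so $E$ consists of the odd numbers $\|z\|-1$. Use $A=\emptyset$ for the first assertion, and $A=\{r\}$, $B=\{1\}$ for the second.

2. Take $F=[1,r]\setminus(I\cup\{p\})$, $h=g_p+h_F$, $t=g_p+\sum_{i\in I}g_i$, and
\[
U=h\,t\,g_p^{n_p-2}\prod_{i\ne p}g_i^{n_i-1}.
\]
This is an atom, because a zero-sum subsequence with exactly one of $h,t$ would need $n_p-1$ copies of $g_p$.

Let $P$ be the set claimed to be $E_0$, and let $Q$ be the set of the odd numbers $\|z\|$. Consider an atom of length at least three dividing $U(-U)$. Up to sign, its part supported on $\pm h,\pm t,\pm g_p$ is one of
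\[
t(-g_p),\quad h(-g_p),\quad h(-t),\quad htg_p^{n_p-2}.
\]
It involves the indices in $I$ precisely when it contains $\pm t$, and those in $F$ precisely when it contains $\pm h$. Hence the factorizations containing $h(-h)$ give the positive defects $P$, and those containing $t(-t)$ give $Q$. The others have defect in $P+Q+(n_p-2)$ if the last type of atom occurs, and in $P+Q$ otherwise. Thus $E_0=P$ and $\min E_1=\min Q$.
\end{proof}

\section{Minimal zero-sum sequences of maximal length}\label{s3}

\begin{center}
\it Throughout this section, $G$ is a $2$-group of even rank $r$ with $q=n_r\ge16$,\\
and $U$ is an atom of length $D=\mathsf D(G)$.
\end{center}
\medskip

Note that $D$ is odd. Every proper subgroup has Davenport constant at most $D-q/2$, so the terms of $U$ generate $G$. There are more than $r$ distinct terms, since otherwise they would form a basis modulo $2G$ and all multiplicities would be even.

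A \emph{normal form} of $U$ is a decomposition
\[
U=T\prod_{i=1}^rg_i^{n_i-u_i}
\]
in which $u_i\ge1$, no $g_i$ occurs in $T$, and $|\langle g_1,\dots,g_j\rangle|=n_1\cdots n_j$ for all $j$. Then $\sum(u_i-1)=|T|-1$. An index $i$ is \emph{full} if $u_i=1$.

\begin{lemma}\label{3.1}
Let $g_1,\dots,g_r$ be distinct terms of $U$ with multiplicities $a_i$. Let $b_i\in[0,a_i]$ satisfy $b_1\ge\dots\ge b_r$ and $\sum b_i\ge D-q/2$. Put $c_i=\lfloor b_i/q\rfloor$.
\begin{enumerate}
\item The $g_i$ form a basis modulo $qG$, we have $a_i\le qc_i+q-1$ and $\sum(qc_i+q-1)=D-1$, and every element of $qG$ has the form $\sum qy_ig_i$ with $y_i\in[0,c_i]$.
\item If these expressions are unique, then $g_1,\dots,g_r$ give a normal form.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\prod g_i^{a_i}$ is zero-sum free and too long for a proper subgroup. Thus the $g_i$ form a basis of $G/qG\cong C_q^r$, and in a zero-sum sequence over them all multiplicities are divisible by $q$. Therefore $S=\prod g_i^{q\lfloor a_i/q\rfloor+q-1}$ is zero-sum free, and
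\[
D-q/2\le\sum(qc_i+q-1)\le|S|\le D-1.
\]
The sum is congruent to $D-1$ modulo $q$, so the last two inequalities are equalities. Hence $\lfloor a_i/q\rfloor=c_i$, and the subsequence sums of $S$ cover $G$. This proves 1. Under the hypothesis of 2. these sums are distinct, and Lemma \ref{2.2}.3 applies with equality.
\end{proof}

Fix a normal form. We say that $x\in\Z^r$ \emph{represents} $\sum x_ig_i$. Since $\langle g_1,\dots,g_j\rangle\cong C_{n_1}\oplus\dots\oplus C_{n_j}$, we have the following rules.
\begin{enumerate}
\item[{\bf R1.}] If $x$ represents $0$ and $x_i=0$ for all $i>j$, then $n_j$ divides every entry of $x$.
\item[{\bf R2.}] The entries of a representation of $g\in G$ can be chosen in the order $i=r,\dots,1$. At step $i$, the possible values form one residue class modulo $n_i$.
\item[{\bf R3.}] All representations of $g$ have the same reduction $\bar g\in(\Z/q\Z)^r$. For a sequence $Y$ we write $\bar Y=\overline{\sigma(Y)}$. Thus $\bar T=(u_1,\dots,u_r)$.
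\end{enumerate}

By {\bf R1}, every relation contains a term of $T(-T)$. Call a term $t$ of $T$, and also $-t$, \emph{odd} or \emph{even} according to the parity of $1+\sum\bar t_i$. By {\bf R3}, a relation is odd if and only if it contains an odd number of odd terms. In particular, $T$ has an odd number of odd terms.

We shall complete given subsequences $Y_\nu$ of $T$ to subsequences $X_\nu=Y_\nu\prod g_i^{y_{\nu,i}}$ of $U$ with a common sum. This is done for $i=r,\dots,1$. By {\bf R2}, at step $i$ the $y_{\nu,i}$ are prescribed points on the cycle $\Z/n_i\Z$, up to a common rotation. They divide the cycle into arcs. \emph{Cutting} any arc of length at least $u_i$ places them in $[0,n_i-u_i]$, as required.

\begin{lemma}\label{3.2}
If $E_0=\emptyset$, then $\min E\ge r-1$ and $\mathsf L(U(-U))\cap[3,q-1]=\emptyset$.
\end{lemma}

\begin{proof}
There is no even relation. By Lemmas \ref{2.3}.4 and \ref{2.2}.3, the multiplicities of $U$ are $n_1-1,\dots,n_r-1,1$. Lemma \ref{3.1} gives a normal form with $T=h$. A factorization of positive defect has defect $\|z\|-1$, where $z$ represents $h$ and $|z_i|<n_i$. Since $z_i\equiv1\pmod q$, we have $z_i\ne0$, and either $z_i=1-n_i$ or $|z_i|\le n_i-q+1$. Both assertions follow.
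\end{proof}

A normal form is \emph{simple} if $T=ht$ with $h$ odd and $t$ even. In this case let $p$ be the unique index with $u_p=2$. Let $\X$ and $\mathcal Z$ be the sets of representations of $t$ and of $h$ whose entries have absolute values at most $n_i-u_i$. Up to sign, the even relations correspond to the vectors $x\in\X$. They are atoms, and so $\|x\|-1\in E_0$.

\begin{lemma}\label{3.3}
Suppose that $U$ has a simple normal form.
\begin{enumerate}
\item There are $x^*\in\X$ and $z^*\in\mathcal Z$ whose $p$-th entries are $1$ and whose other entries are nonpositive.
\item If a vector in $\X\cup\mathcal Z$ has a nonzero even entry, then some factorization containing an odd atom has even defect.
\item Suppose that this vector lies in $\X$, that $f$ entries of $\bar t$ are $1$, and that the others are $0$. Then, for every $\mu\in[0,r-f-2]$, the defect in 2. can be chosen in $\mu+[-f-3,f+3]+q\Z$.
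\end{enumerate}
\end{lemma}

\begin{proof}
1. Represent $t$ with entries in $[1-n_i,0]$. The $p$-th entry is $1-n_p$, since otherwise $U$ would have a zero-sum subsequence containing $t$ but not $h$. Replace this entry by $1$, and choose the entries of smaller index anew by {\bf R2}. The same works for $h$.

2. Complete $Y_1=1$, $Y_2=t$, $Y_3=ht$ as above. Then $x=y_1-y_2\in\X$ and $z=y_2-y_3\in\mathcal Z$. Put
\[
\rho_i=\max_\nu y_{\nu,i}-\min_\nu y_{\nu,i},\qquad\kappa_i=|x_i|+|z_i|-\rho_i,\qquad\kappa=\sum\kappa_i.
\]
Thus $\kappa_i$ equals $|x_i|$, $0$, or $|z_i|$ according as $y_{1,i}$, $y_{2,i}$, or $y_{3,i}$ lies in the middle.

The relations $[X_1,X_2]$ and $[X_2,X_3]$ are atoms. If $[X_1,X_3]$ is not an atom, then there is an $x'\in\X$ with each $x_i'$ between $0$ and $x_i+z_i$. Then $|x_i'-x_i|\le\rho_i<n_i$, so $x'=x$ by {\bf R1}, and $\kappa=0$. Hence for $\kappa>0$ the triangle has defect
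\[
2+\sum\rho_i-3=\|x\|+\|z\|-\kappa-1\equiv\kappa\pmod2.
\]
It remains to make $\kappa$ positive and even.

Let $\ell$ be the largest index at which the given vector has a nonzero even entry. By 1., $\ell\ne p$. For $i>\ell$, let $x_i$, respectively $z_i$, be the entry of that vector. The third point can always be placed: for $i=p$ the entry is odd, so the unused arc has length at least $3$.

For $i<\ell$ with $\bar t_i=0$, cut so that $y_{3,i}$ is smallest or largest. Then $\kappa_i$ is even. For the other $i<\ell$, cut so that $y_{2,i}$ lies in the middle. This is possible because the arc in question has length congruent to $\pm u_i$ modulo $q$, and it gives $\kappa_i=0$.

At $\ell$ the three points are distinct and $x_\ell+z_\ell$ is odd. Putting $y_{1,\ell}$ or $y_{3,\ell}$ in the middle gives positive values of $\kappa_\ell$ of opposite parities. We choose the one that makes $\kappa$ even.

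3. If $i>\ell$ and $\bar t_i=0$, then $x_i=0$. So at every $i\ne\ell$ with $\bar t_i=0$ we are free to make $y_{3,i}$ smallest or largest, which gives $\rho_i\equiv1$ or $-1\pmod q$. Choose these signs with sum $\mu$ or $\mu+1$. The remaining $\rho_i$ are congruent to $0$ or $\pm1$, except that $\rho_p$ may be congruent to $\pm2$. There are at most $f+1$ of them, and the assertion follows.
\end{proof}

We now give two conditions on the defects that force a simple normal form. The first applies when there is a short even relation.

\begin{lemma}\label{3.4}
Suppose that $c=\min E$ is even, that $128c\le\min\{q,r\}$, and that $E_0$ is thin and contained in $[-c,c]+q\Z$. Then $U$ has a simple normal form.
\end{lemma}

\begin{proof}
Let $W$ be a relation of length $c+2$, and write $U(-U)=W(-W)S(-S)$ with $S\mid U$. An even relation dividing $S(-S)$ would give some $e\in E_0$ with $e+c\in E_0$. So Lemma \ref{2.3}.4 applies to $S$.

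Let $b_1\ge b_2\ge\cdots$ be the multiplicities of $S$, and assume that $\sum_{i>r}b_i\ge3$. Then $\prod_{i>r}(b_i+1)\ge4$, whence $\prod_{i\le r}(b_i+1)\le|G|/2$. Lemma \ref{2.2}.1, with $(N_i)=(n_1,\dots,n_{r-1},q/2,4,1,\dots)$, gives $D-c-2\le D+2-q/2$, which is false. Hence $\sum_{i\le r}b_i\ge D-c-4$. Both parts of Lemma \ref{3.1} apply, and we obtain a normal form with
\[
|T|\le c+4\le3c.
\]
For a residue $\xi$ modulo $q$, let $\delta(\xi)$ be its distance from $(q/2)\Z$. We proceed with three assertions.

\smallskip
\noindent{\bf A1.} {\it Let $Y\mid T(-T)$ have an even number of odd terms and no zero-sum subsequence of length two. Then $\sum_i\delta(\bar Y_i)\le7c$.}

\smallskip
We may suppose that $Y\ne1$. Represent $\sigma(Y)$ by choosing $x_i\in[0,n_i-1]$ or $x_i\in[1-n_i,0]$ at each step. These choices give $|x_i|\equiv\bar Y_i$ and $|x_i|\equiv-\bar Y_i\pmod q$. Both guarantee $|x_i|\le n_i-u_i$, unless $\pm\bar Y_i\in[1,u_i-1]$. At such an exceptional index one choice still guarantees it, and we fix that choice. The exceptional indices contribute at most $3c$ to $\sum\delta(\bar Y_i)$.

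Every choice of the other signs gives an even relation with at most $|T|$ atoms. By Lemma \ref{2.3}.1, its length is congruent modulo $q$ to an integer in $[-c,7c]$. Since $8c<q/2$, changing the $i$-th sign changes this integer by the absolutely least residue of $\pm2\bar Y_i$, whose absolute value is $2\delta(\bar Y_i)$. Start with the signs for which all these changes are nonnegative, and change one sign at a time. This shows that the remaining indices contribute at most $4c$, and proves {\bf A1}.

\smallskip
\noindent{\bf A2.} {\it The sequence $T$ has exactly one odd term $h$.}

\smallskip
Assume that $hh'\mid T$ with $h$ and $h'$ odd. Apply {\bf A1} to $Th^{-1}$, to $hh'$, and, if $h\ne h'$, to $h(-h')$. There are more than $21c$ full indices. At one of them we get $\bar h_i\equiv1$ and $\bar h_i\pm\bar h_i'\equiv0\pmod{q/2}$, a contradiction. This proves {\bf A2}. By Lemma \ref{2.3}.3, all even relations are now atoms.

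\smallskip
\noindent{\bf A3.} {\it We have $|T|=2$.}

\smallskip
Since $W$ is even, $|T|\ge2$. Assume that $|T|\ge3$. Let $Y_1=1,Y_2,Y_3$ be distinct subsequences of $Th^{-1}$, and let $Y_4=T$. Choose signs $\varepsilon_i$ at the full indices with sum $29c$ or $29c+1$. Complete the $Y_\nu$ so that at a full index $y_{4,i}$ is smallest if $\varepsilon_i=1$ and largest otherwise. At the other indices cut a longest arc, which has length at least $q/4\ge u_i$.

Fix a factorization of each odd relation $[X_\nu,X_4]$, and use its negative for $[X_4,X_\nu]$. Consider the four triangles on $X_1,\dots,X_4$. Each of the six relations belongs to two of them. So the sum of the four defects is congruent modulo $2$ to the sum of the six lengths, which is odd. The triangle on $X_1,X_2,X_3$ has odd defect by Lemma \ref{2.3}.3. Hence one of the triangles through $X_4$ has a defect $e\in E_0$.

We compute $e$ modulo $q/2$. Let $\rho_i$ be the multiplicity of $g_i$ in the sequence $R$ of that triangle. At a full index, $\rho_i\equiv\varepsilon_i(1-\bar Y_{\nu,i})\pmod q$ for some $\nu\le3$. At any other index, $\delta(\rho_i)\le u_i+\delta(\bar Y_{2,i})+\delta(\bar Y_{3,i})$, and these $u_i$ have sum at most $6c$. By {\bf A1},
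\[
\sum\rho_i\in\sum\varepsilon_i+[-20c,20c]+(q/2)\Z.
\]
The sequence $R$ has at most $3c$ further terms, and the three relations have at most $7c$ atoms in total. Thus $e\in[2c,57c]+(q/2)\Z$. Since $q/2\ge64c$, this contradicts the hypothesis on $E_0$.
\end{proof}

\begin{proposition}\label{3.5}
Let $c\ge2$ be even with $128c\le\min\{q,r\}$. Let $m$ and $m^*$ be positive integers with $q\mid m^*\mid m$ and $(c,m/m^*)\notin\{(2,2),(4,3)\}$. Suppose that $\min E_1=r-c-1$ and
\[
E_0=\{c+f(m-2)+\epsilon(m^*-2)\mid f\in[0,c-1],\ \epsilon\in\{0,1\}\}.
\]
Then $m,\dots,m,m^*$, with $c-1$ copies of $m$, occur among the invariant factors of $G$, counted with multiplicity.
\end{proposition}

\begin{proof}
If $E_0$ were not thin, we would have $c+\alpha(m-2)+\beta(m^*-2)=0$ with $\beta\le3$ and $|\alpha+\beta|\le3c$. Reduction modulo $q$ gives $c=2(\alpha+\beta)$, and then $\alpha m+\beta m^*=0$. This forces $\alpha=-1$ and $\beta=m/m^*\in\{2,3\}$, the two excluded cases. So Lemma \ref{3.4} gives a simple normal form.

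A factorization of odd defect cannot contain $h(-h)$, so it contains an odd atom. By Lemma \ref{2.3}.2, there is an odd relation of length at most $r-c+1$. It does not contain $\pm t$, because $\bar h\pm\bar t$ is odd at all $r-1$ full indices. Hence the set $J=\{i\mid\bar h_i=0\}$ has at least $c$ elements. We have $p\notin J$, and $\bar t_i=1$ for $i\in J\cup\{p\}$.

A shortest relation gives $x^0\in\X$ with $\|x^0\|=c+1$. Therefore $|J|=c$, and $x^0$ is the indicator vector of $J\cup\{p\}$. Lemma \ref{3.3}.3, with $f=c+1$ and $\mu=5c$, now shows that every vector in $\X$ is supported on $J\cup\{p\}$.

For $i\in J$, let $x^{(i)}\in\X$ agree with $x^0$ at the indices greater than $i$, have $i$-th entry $1-n_i$, and be nonnegative at the smaller indices. By {\bf R1}, the entries of $x^{(i)}-x^0$ at the smaller indices are nonnegative multiples of $n_i$. Thus
\[
\|x^{(i)}\|=c-1+\eta_i
\]
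for a positive multiple $\eta_i$ of $n_i$, and $\eta_i=n_i$ implies $n_ig_i=0$. Comparing with $E_0$ modulo $q$, we find $\eta_i\in\{m,m^*\}$. In particular, $n_i\mid m$.

The vector $x^*$ of Lemma \ref{3.3}.1 satisfies $\|x^*\|-1\equiv-c\pmod q$, so $\|x^*\|-1=\max E_0$. Hence
\[
1-c+(c-1)m+m^*=\|x^*\|\le1+\sum_{i\in J}(n_i-1).
\]
It follows that $n_i=m$ for all $i\in J$ except possibly $j=\max J$. For these $i$ we have $\eta_i=m$ and $mg_i=0$.

Since $x^*$ agrees with $x^0$ above $j$, we have $x_j^*=1-n_j$. So $x^{(j)}$ arises from $x^*$ by adding $m$ to the entries indexed by $J\setminus\{j\}$. Therefore $\|x^*\|+\|x^{(j)}\|=2n_j+(c-1)m$, which means that $2n_j=m^*+\eta_j$. As $n_j\mid\eta_j$, we conclude that $n_j=\eta_j=m^*$.
\end{proof}

The second condition allows all even relations to be long compared with $q$. Instead, it requires the odd defects to lie far above the even ones.

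\begin{lemma}\label{3.6}
Let $m\ge q$ be a power of $2$, and let $k\in[2,m/4]$ be even. Suppose that
\begin{gather*}
E_0=\{k+f(m-2)\mid f\in[0,k]\},\\
\min E_1>\tfrac32\max E_0,\qquad\max E_0+n_1<D/2.
\end{gather*}
Then $U$ has a simple normal form.
\end{lemma}

\begin{proof}
The set $E_0$ is thin. By Lemma \ref{2.3}.2, no factorization of even defect contains an odd atom. Lemma \ref{2.3}.3 then shows that all even relations are atoms, and that
\begin{equation}\label{two}
\text{at most two subsequences of $U$ have a given sum and parity of length.}
\end{equation}

Let $U=\prod g_i^{a_i}$ with $a_1\ge a_2\ge\cdots$, and put $T=\prod_{i>r}g_i^{a_i}$. For $j\le r$, zero-sum freeness gives $\sum_{i\le j}a_i\le\sum_{i\le j}(n_i-1)$. If $|T|\ge4$, then Lemma \ref{2.2}.2, with $(N_i)=(n_1,\dots,n_{r-1},q-3,5,1,\dots)$, gives
\[
\prod(a_i+1)\ge5(q-3)|G|/q>4|G|,
\]
contrary to \eqref{two}. So $|T|\le3$, and Lemma \ref{3.1}.1 applies with $b_i=a_i$. Put $u_i=qc_i+q-a_i$. Then $\sum(u_i-1)\le2$, and the reductions $\bar g$ are defined.

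Next we show that $T$ has at least four subsequences. Take a factorization of defect $k+m-2$, and record each of its atoms of length at least three by its vector of signed multiplicities. These vectors have sum zero. If there were at least three, we could choose two of them, $v$ and $w$, with $v+w\ne0$. A translate of $0,v,v+w$ would then give three subsequences of $U$ contradicting \eqref{two}. So there are two, and they are opposite.

Thus there are even relations of lengths $k+m$ and $k+2$. One of these lengths is not divisible by $q$, and the corresponding relation involves $T$. The parity of the length of a subsequence of $U$ is determined by its sum and its part in $T$. Hence there are two distinct $Y\mid T$ with the same parity of $|Y|+\sum\bar Y_i$. As $D$ is odd, their complements in $T$ have the other parity. This gives four subsequences.

Take four or five distinct subsequences $Y$ of $T$, including $1$. Since $5(u_i-1)<q$, there is a vector $v\in[0,q-1]^r$ such that each $v_i-\bar Y_i$ has its least nonnegative residue in $[0,q-u_i]$. Let $\gamma\in qG$. By Lemma \ref{3.1}.1, each $Y$ can be completed to a subsequence of $U$ with sum $\gamma+\sum v_ig_i$. For $Y=1$, every expression of $\gamma$ as in that lemma gives such a completion. By \eqref{two}, these expressions are unique and $T$ has exactly four subsequences. So we have a normal form, and it is simple unless $T=h^3$.

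If $T=h^3$, then $3\bar h_i=1$ at every full index. By {\bf R2}, there is an even relation containing $h^2$ in which $g_i$ or $-g_i$ occurs at least $n_i/2$ times for every full $i$. At most two indices are not full, so $\max E_0\ge D/2-n_1$, a contradiction.
\end{proof}

\begin{proposition}\label{3.7}
Under the hypotheses of Lemma \ref{3.6}, we have $\mathsf k_m(G)\ge k$.
\end{proposition}

\begin{proof}
By Lemma \ref{3.3}.2, no vector in $\X\cup\mathcal Z$ has a nonzero even entry. Let $J$ be the set of $i\ne p$ with $\bar t_i$ odd. The vectors in $\X$ have support $J\cup\{p\}$, and those in $\mathcal Z$ vanish on $J$. The vector with entries $x_i^*+z_i^*+n_i-u_i$ represents $0$, and its entries lie in $[0,n_i-1]$ for $i>p$. By {\bf R1},
\begin{equation}\label{star}
x_i^*=1-n_i\quad\text{for all } i\in J\text{ with } i>p.
\end{equation}

For the rest of the proof, congruences are modulo the odd number $d=m/2-1$. The powers of $2$ have the residues $1,2,4,\dots,m/4$, and $\|x\|\equiv k+1$ for all $x\in\X$. Let $\X(x,j)$ be the set of vectors in $\X$ agreeing with $x$ at all indices greater than $j$.

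\smallskip
\noindent{\bf B1.} {\it If $|y_p|$ is constant modulo $d$ on $\X(x,j)$, then $|y_i|\equiv n_i/2$ for all $y\in\X(x,j)$ and $i\in J\cap[1,j]$. Moreover, if $y\in\X$ and $y_p\ne1$, then $|y_p|\equiv n_p/2$.}

\smallskip
Use induction on $i$. Replace $y_i$ by the other admissible value, of absolute value $n_i-|y_i|$, and choose the entries of smaller index anew. Their contribution to the norm is unchanged modulo $d$, so $n_i-2|y_i|\equiv0$. The hypothesis is automatic for $j<p$. If $y_p\ne1$, then the other value at $p$ is also admissible, since $q\mid y_p-1$, and the same argument applies. This proves {\bf B1}.

\smallskip
\noindent{\bf B2.} {\it We have $|y_p|\equiv1$ for all $y\in\X$.}

\smallskip
We may suppose that some $y\in\X$ has $y_p\ne1$. Choose such a $y$ in $\X(x^*,j)$ with $j$ minimal. Then $j>p$, $j\in J$, and $y_j=1$ by \eqref{star}.

Let $i\in J$ with $p<i<j$. Two vectors of $\X(x^*,i)$ with different $i$-th entries differ by a representation of $0$ that is supported on $J\cap[1,i]$ and has $i$-th entry $\pm n_i$. Now let $y'\in\X(y,j-1)$. Subtracting multiples of these representations from $y'-y$ and applying {\bf R1}, we find $n_p\mid y_p'-y_p$. Hence $y_p'\ne1$.

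So {\bf B1} applies to both $\X(x^*,j-1)$ and $\X(y,j-1)$, and
\[
0\equiv\|x^*\|-\|y\|\equiv(n_j-2)+(1-n_p/2).
\]
Thus $n_j\equiv n_p/2+1$. Both $n_j$ and $n_p/2$ are powers of $2$, so $n_p/2\equiv1$. Together with {\bf B1}, this proves {\bf B2}.

\smallskip
Now {\bf B1} applies to all of $\X$. Take $x^0\in\X$ with $\|x^0\|=k+1<d$. By {\bf B2}, $|x_p^0|=1$. For $i\in J$, the number $|x_i^0|$ is odd and congruent to the power of two $n_i/2$, so it equals $1$. Hence $|J|=k$, and for each $i\in J$ either $n_i=m$ or $n_i\ge m^2/2$. Some vector in $\X$ has an entry of absolute value $n_i-1$, so $n_i\le k(m-1)+2<m^2/2$. Therefore $n_i=m$ for all $i\in J$.
\end{proof}

\section{Proofs of the main theorems}\label{s4}

Let $G$ and $G'$ be as in Theorem \ref{1.1}, and let $D=\mathsf D(G)=\mathsf D(G')$. For every atom of length $D$ over one of the two groups, there is an atom of length $D$ over the other with the same set of defects. We use this repeatedly.

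\begin{proof}[Proof of Theorem \ref{1.1}]
Let $n=\exp(G)$. Let $r'$, $n'$, and $q'$ be the rank, the exponent, and the smallest invariant factor of $G'$. If $G'$ is homocyclic, then $G\cong G'$ by \cite[Theorem 1.1]{Zh3}. So we suppose that it is not.

By Lemma \ref{2.4}.1 for $G$, there is an atom of length $D$ over $G'$ with $E_0=\emptyset$. Lemmas \ref{2.3}.4 and \ref{2.2}.3 give $D\le\mathsf D^*(G'\oplus C_2)-1$. Consequently,
\begin{equation}\label{even}
\text{if $q'$ is even, then $\mathsf D^*(G')=D$ and $r'$ is even.}
\end{equation}
We first show that $G'$ is a $2$-group. Since $r$ and $n$ are even, there are two cases.

\smallskip
\noindent CASE 1: $r\le n-2$.

Assume that $n'\ne n$. Lemma \ref{2.1} gives $r'=n-1\ge n'$ and $1/2\ge1-1/q'$. So $q'=2$ and $r'$ is odd, contradicting \eqref{even}. Hence $n'=n$.

\smallskip
\noindent CASE 2: $r\ge n$.

Here $d=r-1$ and $\rho^*(G,d)=1+d(1-1/q)>1+d/2$. By Lemma \ref{2.1}, we have $r'=r$ and $1-1/q=s/q'$ for an integer $s$. Thus $q\mid q'$, and \eqref{even} applies.

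If $n'\ne2q'$, put $(m,m^*)=(n',q')$. Otherwise let $m=m^*\in\{q',n'\}$ be a repeated invariant factor of $G'$. Apply Lemma \ref{2.4}.2 to $G'$, with $A=\emptyset$ and with $I$ indexing $m$ and $m^*$. Proposition \ref{3.5} with $c=2$ shows that $m$ is an invariant factor of $G$. So $m$, and hence $n'$, is a power of $2$.

\smallskip
Thus $G'$ is a $2$-group of even rank. Lemma \ref{2.4}.1 for $G'$ and Lemma \ref{3.2} for $G$ give $q'\ge q$ and $r'\ge r$. We may now exchange the two groups, and obtain $q'=q$ and $r'=r$. Put $\Delta_m=\mathsf k_m(G')-\mathsf k_m(G)$. Since ranks and Davenport constants agree,
\begin{equation}\label{moments}
\sum_m\Delta_m=0\quad\text{and}\quad\sum_mm\Delta_m=0.
\end{equation}

Lemma \ref{2.4}.2 and Proposition \ref{3.5} apply in both directions for every even $c\le2K$. Taking $m^*=m$, we see that
\begin{equation}\label{equiv}
\mathsf k_m(G)\ge k\iff\mathsf k_m(G')\ge k
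\end{equation}
for all $m$ and all even $k\le2K$. It remains to prove \eqref{equiv} for odd $k\le K$.

If $m>q$ and $(m,k)\ne(2q,1)$, take $m^*=q$ and $c=k+1$. For $m=q$, note that $\Delta_q$ is even by \eqref{moments}, so the assertion follows from the case $k-1$.

Finally, let $(m,k)=(2q,1)$. If one of the groups has an invariant factor $N\ge8q$, apply Proposition \ref{3.5} to the pair $(N,2q)$; both groups have the factor $N$ by what we have shown. Otherwise \eqref{moments} gives $\Delta_{2q}=-3\Delta_{4q}$. If one group had no invariant factor $2q$, the other would have at most one by the case $k=2$, and so it would have none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
We keep the notation of the previous proof.

1. By Theorem \ref{1.1}, $\Delta_m=0$ for all but at most two values of $m$. By \eqref{moments}, it vanishes for these as well.

2. By Theorem \ref{1.1}, $G'$ has rank $r$ and has each of the $r$ distinct invariant factors of $G$. So $G\cong G'$.

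3. Put $\lambda=D/40$. Let $m>q$ be an invariant factor of $G$, and let $k\ge2$ be even with $k\le\mathsf k_m(G)+2$. Then $k\le m/4$, $km\le3\lambda$, and $n\le\lambda$. We claim the following.

\smallskip
\noindent{\bf C.} {\it Let $\Gamma\in\{G,G'\}$ satisfy $\mathsf k_m(\Gamma)\ge k$ and $\mathsf k_l(\Gamma)\ge\mathsf k_l(G)/2$ for all $l$. Then the other group also has at least $k$ invariant factors equal to $m$.}

\smallskip
Give each invariant factor $l$ of $G$ the weight $l\,\mathsf k_l(G)\le\lambda$. The total weight is at least $40\lambda$. Set aside $m$ and one further value, which supply $I$ with $|I|=k$ and the index $p$ in $\Gamma$. Split the remaining values into a lower part of weight between $12\lambda$ and $13\lambda$ and an upper part of weight at least $24\lambda$. The corresponding invariant factors of $\Gamma$ have sums at least $6\lambda$ and $12\lambda$.

Regard each upper factor $N$ as a container of capacity $N/2$, and insert the lower factors in decreasing order. All these numbers are powers of $2$, so the process stops only when all lower factors are placed or all containers are full. We obtain a map $\beta\colon A\to B$ as in Lemma \ref{2.4}.2 for which the factors indexed by $A$ have sum at least $6\lambda$. The resulting atom satisfies
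\[
\min E_1\ge6\lambda(1-1/q)>\tfrac32\max E_0\quad\text{and}\quad\max E_0+n\le4\lambda<D/2.
\]
Proposition \ref{3.7} now proves {\bf C}.

\smallskip
Applying {\bf C} to $G$ gives $\Delta_m\ge-1$ for all $m>q$. The same holds for $m=q$ unless $\Delta_q\le-2$, and we first exclude the cause of such a loss. Assume that $G\not\cong G'$, and let $M$ be maximal with $\Delta_M\ne0$. By \eqref{moments}, $M>q$ and
\begin{equation}\label{last}
(M-q)\Delta_M=-\sum_{q<m<M}(m-q)\Delta_m,\qquad\text{while}\quad\sum_{q<m<M}(m-q)<M-q,
\end{equation}
where $m$ runs over powers of $2$. Hence $\Delta_M=-1$.

Suppose that $\Delta_m\ge2$ for some $m>q$. By Theorem \ref{1.1}, $m$ is an invariant factor of $G$, and
\[
\mathsf k_l(G')\ge\max\{1,\mathsf k_l(G)-1\}\ge\mathsf k_l(G)/2
\]
for every invariant factor $l>q$ of $G$. In the proof of {\bf C}, choose $q$ as the further value that is set aside. Then only one factor $q$ is needed, and $G'$ has one. So the conclusion of {\bf C} holds for $\Gamma=G'$ and the even number $k\in\{\mathsf k_m(G)+1,\mathsf k_m(G)+2\}$, which is absurd.

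Therefore $|\Delta_m|\le1$ for all $m>q$. This contradicts \eqref{last}, and so $G\cong G'$.
\end{proof}

\end{document}
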